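\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Komar currents from weighted almost Killing vectors and the energy of gravitational radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng found that the Komar current of an almost Killing vector tracks the radiation in the Vaidya spacetime, but assigns it twice the expected energy. I first show that this is typical: in an asymptotically flat spacetime without symmetry, such a current, if its charge is finite, counts matter radiation twice and gravitational radiation not at all. I then remove both defects with a weighted, divergence-free form of the almost Killing equation, coupled to a scalar test field. Every Killing vector solves the new equation, and its Cauchy problem is well posed in every globally hyperbolic spacetime. For any weight that grows like $r^p$ with $p>1$, I prove that a solution asymptotic to a Bondi--Metzner--Sachs generator on one outgoing null cone remains so on later cones, and that its Komar charge tends to the linkage of that generator. For translations the charge is exactly the Bondi energy-momentum, so the current carries the energy of both matter and gravitational waves, each with coefficient one. No symmetry or smallness is assumed. The result fails for $0<p\le1$.
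\end{abstract}

\maketitle

\section{The Komar current}\label{sec:komar}

Komar \cite{Komar1959} found that any vector field $v^\mu$ gives rise to a divergence-free current,\footnote{I use the signature $(-,+,+,+)$ and units with $G=c=1$. All fields are smooth.}
\begin{equation}\label{J}
J^\mu[v]:=\nabla_\nu(\nabla^\mu v^\nu-\nabla^\nu v^\mu).
\end{equation}
With $S_{\mu\nu}:=\nabla_{(\mu}v_{\nu)}$ and $\psi:=\nabla\cdot v$, the Ricci identity gives
\begin{equation}\label{JS}
J_\nu=2R_{\nu\sigma}v^\sigma+2\nabla_\nu\psi-2\nabla^\sigma S_{\sigma\nu}.
\end{equation}
For the timelike Killing vector of a stationary system only the first term survives, and the charge is the mass. A radiating system has no such vector, and Komar suggested relaxing Killing's equation \cite{Komar1962}. My aim is to relax it to an equation that can be solved from initial data without any symmetry, and whose Komar current carries precisely the energy that the system radiates.

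The radiated energy is defined in Bondi--Sachs coordinates \cite{Bondi,Sachs,FN}. In a region $u_0\le u\le u_1$, $r\ge r_0$, $x\in S^2$, let
\begin{equation}\label{metric}
ds^2=-e^{2\beta}(W\,du^2+2\,du\,dr)+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad \det h=\det q .
\end{equation}
Here $q_{AB}$ is the unit round metric, with connection $D_A$ and area element $d\Omega$; it raises and lowers the indices of expansion coefficients. I write $f=O(r^{-a})$ if this bound holds, uniformly in $(u,x)$, for $f$ and for each of its iterated derivatives along $\partial_u$, $r\partial_r$ and $\partial_A$. I write $f=O_\delta(r^{-a})$ if $f$ has a leading term:
\[
f=f_0(u,x)\,r^{-a}+O(r^{-a-\delta}),
\]
with $f_0$ smooth and possibly zero. I assume that for some $\delta\in(\tfrac12,1]$,
\begin{equation}\label{falloff}
\begin{aligned}
W&=1-2m/r+O(r^{-1-\delta}), & h_{AB}&=q_{AB}+C_{AB}/r+O(r^{-1-\delta}),\\
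U^A&=-\tfrac12r^{-2}D_BC^{AB}+O(r^{-2-\delta}),\qquad & \beta&=O_\delta(r^{-2}).
\end{aligned}
\end{equation}
The usual expansion has $\delta=1$, and smaller values allow logarithmic terms. For the matter I assume
\begin{equation}\label{ricci}
R_{uu}=8\pi\varrho\,r^{-2}+O(r^{-2-\delta}),\quad R_{uA},R_{AB}=O(r^{-2}),\quad R_{ur},R_{rA}=O(r^{-4}),\quad R_{rr}=O(r^{-6}),
\end{equation}
as is the case when $r^2T_{\mu\nu}$ is regular at null infinity.

A translation is labeled by a combination $\alpha(x)$ of spherical harmonics with $l\le1$. The corresponding component of the Bondi energy-momentum is $M_B(u)=\frac1{4\pi}\oint\alpha m\,d\Omega$, and it obeys the balance law \cite{Bondi,Sachs,FN}
\begin{equation}\label{loss}
\begin{gathered}
M_B(u_0)-M_B(u_1)=\mathcal E_{\rm mat}+\mathcal E_{\rm gw},\\
\mathcal E_{\rm mat}:=\int_{u_0}^{u_1}\!\!\oint\alpha\varrho\,d\Omega\,du,\qquad
\mathcal E_{\rm gw}:=\frac1{32\pi}\int_{u_0}^{u_1}\!\!\oint\alpha\,\partial_uC_{AB}\,\partial_uC^{AB}\,d\Omega\,du .
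\end{gathered}
\end{equation}

This is to be compared with the Komar charge of a sphere of constant $u$ and $r$. Using $v_r=-e^{2\beta}v^u$ and $v_u+U^Av_A=-e^{2\beta}(Wv^u+v^r)$, I find
\begin{equation}\label{Q}
\begin{aligned}
Q[v]&:=-\frac1{8\pi}\oint(\nabla^uv^r-\nabla^rv^u)\,e^{2\beta}r^2d\Omega\\
&\phantom{:}=\frac1{8\pi}\oint\Big\{\partial_r\big[e^{2\beta}(Wv^u+v^r)\big]+v_A\partial_rU^A-(\partial_u+U^A\partial_A)(e^{2\beta}v^u)\Big\}e^{-2\beta}r^2d\Omega .
\end{aligned}
\end{equation}
The normalization gives $Q[\partial_u]=M$ in the Schwarzschild spacetime. Integrating Eq.~(\ref{J}) over the sphere yields
\begin{equation}\label{dQ}
\partial_rQ=\frac1{8\pi}\oint J_r\,r^2d\Omega,\qquad
\partial_uQ=-\frac1{8\pi}\oint(J_u-WJ_r+U^AJ_A)\,r^2d\Omega .
\end{equation}
When $Q$ has a limit as $r\to\infty$, I call it $Q_\infty(u)$.

The closest earlier link between Eqs.~(\ref{loss}) and (\ref{Q}) is the linkage of Tamburino and Winicour \cite{TW}, which is the limit of
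\begin{equation}\label{link}
\Lambda[v]:=Q[v]+\frac1{8\pi}\oint(\nabla\cdot v)\,r^2d\Omega
\end{equation}
for a Bondi--Metzner--Sachs (BMS) generator propagated inward along the null cones. Geroch and Winicour \cite{GW} showed that $Q$ alone suffices if the generator is extended inward so as to be divergence free and smooth at null infinity. In both constructions the vector is prescribed at infinity. The difficulty addressed here is to make an evolution equation deliver that behavior.\footnote{At spatial infinity, where there is no radiative flux, Wang and Braunstein \cite{WB} have recently compared the Arnowitt--Deser--Misner (ADM) mass with the Komar charge of the normal evolution vector of a slicing.}

\section{Komar current from almost Killing vectors}\label{sec:ake}

The almost Killing equation (AKE) \cite{Taubes,Bona} is
\begin{equation}\label{AKE}
\Box\xi_\nu+R_{\nu\sigma}\xi^\sigma+(1-\mu)\nabla_\nu(\nabla\cdot\xi)=0 .
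\end{equation}
Its conserved currents were studied by Ruiz, Palenzuela and Bona \cite{Ruiz} and by Feng \cite{Feng}. The Komar current of a solution has the form
\begin{equation}\label{Jchi}
J_\nu=2R_{\nu\sigma}\xi^\sigma+\nabla_\nu\chi ,
\end{equation}
with $\chi=(2-\mu)\nabla\cdot\xi$. The almost conformal current of \cite{Feng} has the same form with another $\chi$.

Feng solved the $\mu=2$ equation for a Vaidya pulse of energy $\delta M$ and obtained the charge $2\delta M$. Following \cite{LBB}, he attributed the factor to the vanishing trace of $T_{\mu\nu}$. The example was extended to general mass functions in \cite{CF}. Feng, Gasper\'in and Williams \cite{FGW} observed that the charge is insensitive to gravitational waves when $\chi=0$, and concluded that it cannot serve as a gravitational energy. One might hope to do better with $\chi\neq0$, but one cannot.

\emph{Suppose that Eq.~(\ref{Jchi}) holds, and that $\chi$, $\xi^A$ and $\xi^u-\alpha$ are $O(r^{-a})$ for some $a>0$, while $\xi^r=O(r)$. If $Q[\xi]$ converges uniformly in $u$ as $r\to\infty$, then}
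\begin{equation}\label{two}
Q_\infty(u_0)-Q_\infty(u_1)=2\,\mathcal E_{\rm mat}.
\end{equation}

To see this, let $\bar\chi$ be the average of $\chi$ over the sphere. Equations (\ref{ricci}) and (\ref{dQ}) give
\[
\partial_rQ=\tfrac12r^2\partial_r\bar\chi+O(r^{-2}),\qquad
\partial_uQ=\partial_rQ-\tfrac12r^2\partial_u\bar\chi-2\oint\alpha\varrho\,d\Omega+o(1).
\]
The first relation implies $\bar\chi=-2\int_r^\infty r^{-2}\partial_r(Q-Q_\infty)\,dr+O(r^{-3})$, and an integration by parts shows that $r^2\bar\chi\to0$. Now integrate the second relation over $u_0\le u\le u_1$ and over a unit interval in $r$, and send that interval to infinity. The first two terms on the right drop out, leaving Eq.~(\ref{two}). The argument allows $\alpha$ to depend on $u$, so it includes Feng's example.

\section{Komar current from weighted almost Killing vectors}\label{sec:wake}

I make two changes to the action of the AKE. A scalar test field $\varphi$ is introduced as a Lagrange multiplier for $\psi=\nabla\cdot\xi$, and the Lagrangian is multiplied by a fixed function $w>0$:\footnote{On a Riemannian two-sphere, the norm of $S_{\mu\nu}$ has been minimized over divergence-free fields in order to define black hole spin \cite{CW,Lovelace}. The weight modifies the divergence operator by a term of zeroth order. Hintz \cite{Hintz} used a modification of this kind in the harmonic gauge condition to improve the decay of the metric at null infinity, and I borrow that mechanism.}
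\begin{equation}
I[\xi,\varphi]=\int w\,\big(S_{\mu\nu}S^{\mu\nu}-2\varphi\,\psi\big)\,dV .
\end{equation}
The field equations, which I call the weighted AKE, are
\begin{equation}\label{WAKE}
E_\nu:=w^{-1}\nabla^\mu\big[w\,(S_{\mu\nu}-\varphi\,g_{\mu\nu})\big]=0,\qquad \psi=0 .
\end{equation}
Every Killing vector is a solution with $\varphi=0$, whether or not it preserves $w$. With $X_\mu:=\nabla_\mu\ln w$, Eq.~(\ref{JS}) becomes
\begin{equation}\label{Jw}
J_\nu=2R_{\nu\sigma}\xi^\sigma+2S_{\nu\sigma}X^\sigma-2(\nabla_\nu+X_\nu)\varphi-2(E_\nu-\nabla_\nu\psi).
\end{equation}
For a solution the last term vanishes, and what remains is the conserved current that I propose.

Although $\varphi$ enters as a multiplier, it obeys a wave equation. Define
\begin{equation}\label{Pdef}
P_\nu:=2E_\nu-(\nabla_\nu-X_\nu)\psi,\qquad P:=\Box\psi-(\nabla^\nu-X^\nu)E_\nu ,
\end{equation}
and $H_{\mu\nu}:=\nabla_\mu X_\nu-X_\mu X_\nu$. One has $2\nabla^\mu S_{\mu\nu}=\Box\xi_\nu+R_{\nu\sigma}\xi^\sigma+\nabla_\nu\psi$, and the divergence of Eq.~(\ref{JS}) gives $\nabla^\mu\nabla^\nu S_{\mu\nu}=\Box\psi+\nabla^\nu(R_{\nu\sigma}\xi^\sigma)$. Therefore
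\begin{equation}\label{P}
\begin{aligned}
P_\nu&=\Box\xi_\nu+R_{\nu\sigma}\xi^\sigma+2S_{\nu\sigma}X^\sigma+\psi X_\nu-2(\nabla_\nu+X_\nu)\varphi,\\
P&=\Box\varphi+H^\mu{}_\mu\,\varphi-(R^{\mu\nu}+H^{\mu\nu})S_{\mu\nu}-\tfrac12\xi^\mu\nabla_\mu R .
\end{aligned}
\end{equation}
The reduced system $P_\nu=0$, $P=0$ is linear with principal part $\Box$. In a globally hyperbolic spacetime it has a unique global solution for any data on a spacelike Cauchy surface $\Sigma$, and this solution depends on the data continuously and causally \cite{BGP}.

Let $t^\nu$ be the unit normal of $\Sigma$. A solution of Eq.~(\ref{WAKE}) must satisfy
\begin{equation}\label{constraints}
\psi=0,\qquad t^\nu(E_\nu-\nabla_\nu\psi)=0\qquad\text{on }\Sigma .
\end{equation}
Since $t^\nu J_\nu$ is a divergence within $\Sigma$, Eq.~(\ref{Jw}) shows that these conditions contain no second normal derivatives. They fix $t^\mu t^\nu\nabla_\mu\xi_\nu$ and $t^\nu\nabla_\nu\varphi$ algebraically, and leave the remaining data free.

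Conversely, solve the reduced system with such data. Then $2E_\nu=(\nabla_\nu-X_\nu)\psi$. Together with Eq.~(\ref{constraints}) this gives $t^\nu\nabla_\nu\psi=0$ on $\Sigma$, and together with $P=0$ it gives
\begin{equation}\label{psi}
\Box\psi+2X^\mu\nabla_\mu\psi+H^\mu{}_\mu\,\psi=0 .
\end{equation}
Hence $\psi$ and $E_\nu$ vanish everywhere.

It follows that \emph{in any globally hyperbolic spacetime, and for any weight, the weighted AKE has a unique global solution for all data satisfying Eq.~(\ref{constraints}).} In particular the divergence-free condition propagates in the presence of matter, which for the AKE was established only in vacuum \cite{FGW}.

\section{An Example: The Vaidya Spacetime}\label{sec:vaidya}

The outgoing Vaidya metric has $W=1-2M(u)/r$, $\beta=0$, $U^A=0$ and $h_{AB}=q_{AB}$. I take $w=r^2$ and leave $M(u)$ arbitrary. For the Kodama vector $\xi=\partial_u$ \cite{Kodama} one has $S_{\mu\nu}=r^{-1}\dot M\,k_\mu k_\nu$, where $k=\nabla u=-\partial_r$ is geodesic. Then $\nabla^\mu(r^2S_{\mu\nu})=-3\dot M k_\nu=-3\nabla_\nu M$, so that
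\begin{equation}
\xi=\partial_u,\qquad \varphi=3\,[M(u_0)-M(u)]/r^2
\end{equation}
is an exact solution of the weighted AKE. Equations (\ref{Jw}) and (\ref{Q}) give
\begin{equation}
J=2r^{-2}\dot M\,\partial_r,\qquad Q=M(u)
\end{equation}
at every radius. The pulse considered in \cite{Feng} now carries the charge $\delta M$.

\section{Charges at null infinity in spacetimes without symmetry}\label{sec:main}

I return to the general metric (\ref{metric}), (\ref{falloff}), and take any weight of the form
\begin{equation}\label{weight}
w=r^p\big[\omega(u,x)+O(r^{-\delta})\big],\qquad\omega>0 .
\end{equation}
When null infinity is smooth, one may take $w=\Theta^{-p}$ for any Penrose conformal factor $\Theta$, so the weight need not single out a Bondi frame.

A BMS generator $\tau$ is specified by a function $\alpha(x)$ and a conformal Killing vector $y^A(x)$ of the sphere \cite{Sachs,BT}:
\begin{equation}\label{tau}
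\tau^u=\alpha+\tfrac u2D_Ay^A,\quad
\tau^A=y^A-\partial_B\tau^u\!\int_r^\infty\! e^{2\beta}h^{AB}\frac{dr}{r^2},\quad
\tau^r=-\tfrac r2\big(D_A\tau^A-U^A\partial_A\tau^u\big).
\end{equation}
The translations are those with $y^A=0$ and $\alpha$ as in Sec.~\ref{sec:komar}. I say that $(\xi,\varphi)$ is \emph{asymptotic to} $\tau$ if, for some $\gamma>0$ and some $c^A(u,x)$,
\begin{equation}\label{asym}
\xi^u-\tau^u=O_\gamma(r^{-2}),\quad \xi^r-\tau^r=O_\gamma(r^{-1}),\quad
\xi^A-\tau^A=c^Ar^{-2}+O_\gamma(r^{-5/2}),\quad \varphi=O_\gamma(r^{-2}).
\end{equation}
When this is said of a single cone, only derivatives tangent to the cone are meant. The main result of this article is the following.

\emph{Let $p>1$, and let $(\xi,\varphi)$ be any smooth solution of the weighted AKE for $u_0\le u\le u_1$, $r\ge r_0$ that is asymptotic to $\tau$ on the cone $u=u_0$. Then it is asymptotic to $\tau$ in the whole region, and for some $\gamma'>0$,}
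\begin{equation}\label{main1}
Q[\xi]=\Lambda[\tau]+O(r^{-\gamma'}).
\end{equation}
\emph{If $\tau$ is a translation, then}
\begin{equation}\label{main2}
Q_\infty(u)=M_B(u),\qquad Q_\infty(u_0)-Q_\infty(u_1)=\mathcal E_{\rm mat}+\mathcal E_{\rm gw}.
\end{equation}

The interval in $u$ may be arbitrarily long and the radiation arbitrarily strong. The limiting charges do not depend on the weight, or on which solution asymptotic to $\tau$ is used. In the proof I first correct $\tau$ to an approximate solution, then control the remainder, and finally evaluate the charge.

\subsection{An approximate solution}

It is convenient to measure tensors in the boosted null frame
\begin{equation}\label{frame}
n=r^{-1/2}N,\qquad e_A=r^{-1}\partial_A,\qquad \ell=r^{1/2}e^{-2\beta}\partial_r,\qquad
N:=\partial_u+U^A\partial_A-\tfrac12W\partial_r .
\end{equation}
Its nonzero inner products are $n\cdot\ell=-1$ and $e_A\cdot e_B=h_{AB}$. Put $\epsilon=\delta-\frac12$, and say that a tensor has \emph{order} $a$ if its frame components are $O_\epsilon(r^{-a})$.

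The vector fields $r^{1/2}(n,e_A,\ell)$ and $(\partial_u,r^{-1/2}\partial_A,r\partial_r)$ are related by a matrix which, with its inverse, is $O_\epsilon(1)$. The latter fields close under commutators and preserve each class $O_\epsilon(r^{-a})$. The commutation coefficients of the frame, and hence its connection coefficients, are therefore $O_\epsilon(r^{-1/2})$. So each covariant derivative raises the order by $\frac12$, the vector $X$ has order $\frac12$, and the curvature has order $1$.

Let $\zeta=\tau+r^{-2}c^A(u,x)\partial_A$, with $c^A$ to be chosen. Equation (\ref{tau}) is arranged so that $S_{rr}$, $S_{rA}$ and $g^{AB}S_{AB}$ vanish for $\tau$. Substitution of Eq.~(\ref{falloff}) gives the usual BMS falloff for the other components \cite{Sachs,BT}. Including the contribution of $c^A$, the tensor $S_{\mu\nu}[\zeta]$ satisfies
\begin{equation}
\begin{gathered}
S_{rr}=0,\qquad S_{rA}=-c_A/r+O(r^{-2}),\qquad S_{uA}=S_{uA}[\tau]+\tfrac12\partial_uc_A+O(r^{-1})=O_\delta(1),\\
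S_{uu}=O_\delta(r^{-1}),\qquad S_{AB}=S_{AB}[\tau]+O(1)=O_\delta(r),\qquad S_{ur},\ g^{AB}S_{AB}=O_\delta(r^{-2}).
\end{gathered}
\end{equation}
In particular $\psi[\zeta]$ has order $2$. Raising an index gives
\[
\begin{gathered}
S^u{}_r=0,\qquad S^u{}_A=c_A/r+O(r^{-2}),\qquad S^r{}_A=-S_{uA}+O(r^{-1}),\\
S^r{}_u,\ S^A{}_B=O_\delta(r^{-1}),\qquad S^u{}_u,\ S^r{}_r,\ S^A{}_u=O_\delta(r^{-2}),\qquad S^A{}_r=O_\delta(r^{-3}).
\end{gathered}
\]
Moreover $S^{uu}=0$, $S^{ur}=O_\delta(r^{-2})$ and $S^{uA},S^{AB}=O_\delta(r^{-3})$. I insert these in
\[
E_\nu[\zeta,0]=\frac{\partial_\mu\big(w\sqrt{-g}\,S^\mu{}_\nu\big)}{w\sqrt{-g}}-\frac12S^{\rho\sigma}\partial_\nu g_{\rho\sigma},
\]
recalling that $g_{rr}=g_{rA}=0$ and $\partial_rg_{AB}=2g_{AB}/r+O_\delta(1)$. The result is
\begin{equation}\label{Eapprox}
E_u=O_\delta(r^{-2}),\qquad E_r=O_\delta(r^{-3}),\qquad
E_A=\frac1r\Big(-\frac p2\,\partial_uc_A+c_A\,\partial_u\ln\omega+\sigma_A\Big)+O(r^{-1-\delta}),
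\end{equation}
where $\sigma_A(u,x)$ does not involve $c^A$. The coefficient $-p/2$ is the sum of $1$, from $S^u{}_A$, and $-(p+2)/2$, from $S^r{}_A$.

Since $p\ne0$, setting the bracket in Eq.~(\ref{Eapprox}) to zero gives a linear ordinary differential equation for $c_A$. I solve it with the initial value supplied by Eq.~(\ref{asym}) at $u=u_0$. Then $E_\nu[\zeta,0]$ has order $\frac52$. By Eq.~(\ref{Pdef}), $P_\nu[\zeta,0]$ has order $\frac52$ and $P[\zeta,0]$ has order $3$.

\subsection{The remainder}

Write $\xi=\zeta+\eta$, and define $V=(V^n,V^A,V^\ell,V^\varphi)$ by
\begin{equation}
\eta=r^{-3/2}\big(V^nn+V^Ae_A+V^\ell\ell\big),\qquad\varphi=r^{-2}V^\varphi .
\end{equation}
For $\gamma\le1$, Eq.~(\ref{asym}) with the chosen $c^A$ is equivalent to $V=O_\gamma(1)$. Multiply the frame components of $P^\nu=0$ by $r^{5/2}e^{2\beta}$, and $P=0$ by $r^3e^{2\beta}$. With $s=\ln r$ and $G^{AB}=e^{2\beta}h^{AB}$, the counting of orders above turns Eq.~(\ref{P}) into
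\begin{equation}\label{L}
LV:=-2N\partial_sV+r^{-1}G^{AB}D_AD_BV-2\mathsf M\,NV+\mathsf B\,\partial_sV+r^{-1/2}\mathsf B^AD_AV+\mathsf CV=F .
\end{equation}
The source $F$ and the matrices $\mathsf M,\mathsf B,\mathsf B^A,\mathsf C$ are all $O_\epsilon(1)$. Here $V^A$ is treated as a vector on the sphere, and $N$ acts on it through $D_A$.

Only $\mathsf M$ is needed explicitly. It can be read off from the commutator with multiplication by $u$, because $[L,u]=-2(\partial_s+\mathsf M)$. With $k=\nabla u=-e^{-2\beta}\partial_r$, Eq.~(\ref{P}) gives
\begin{equation}\label{comm}
\begin{aligned}
{}[P_\nu,u](\eta,\varphi)&=(2\nabla_k+\Box u+k\cdot X)\eta_\nu+(X\cdot\eta)k_\nu+(k\cdot\eta)X_\nu-2\varphi k_\nu,\\
[P,u](\eta,\varphi)&=(2\nabla_k+\Box u)\varphi-(R_{\mu\nu}+H_{\mu\nu})k^\mu\eta^\nu .
\end{aligned}
\end{equation}
One has $\nabla_kk=0$ and $\Box u=-2e^{-2\beta}/r$. To leading order $k\cdot X=-p/r$ and $H_{\mu\nu}k^\mu k^\nu=-p(p+1)/r^2$, while $R_{\mu\nu}k^\mu k^\nu$ is negligible. The components can now be treated in turn.

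Contracting the first line of Eq.~(\ref{comm}) with $k$ gives an expression in $k\cdot\eta=r^{-2}V^n$ alone. In it, $\partial_s+1+p$ acts on $r^{-2}V^n$. If $V^n=0$, contracting with $e_B$ gives an expression in $V^A$ alone. In it, $\partial_s+1+p/2$ acts on $r^{-3/2}V^A$, because $e_B\cdot\nabla_re_A=\frac12\partial_rh_{AB}=O(r^{-2})$. Finally, if $\eta=-r^{-1}V^\ell k$, the two lines are, to leading order,
\[
-2r^{-5/2}\big[(\partial_s+p)V^\ell-V^\varphi\big]\ell_\nu
\qquad\text{and}\qquad
-2r^{-3}\big[(\partial_s-1)V^\varphi+\tfrac12p(p+1)V^\ell\big].
\]
The limit of $\mathsf M$ as $r\to\infty$ is therefore block triangular:
\begin{equation}\label{M}
\mathsf M_0=\begin{pmatrix}p-1&0&0\\ \ast&\frac12(p-1)\,\mathbf 1&0\\ \ast&\ast&\mathsf K\end{pmatrix},\qquad
\mathsf K=\begin{pmatrix}p&-1\\ \frac12p(p+1)&-1\end{pmatrix}.
\end{equation}
The asterisks are smooth functions of $(u,x)$, and the eigenvalues of $\mathsf K$ are
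\begin{equation}\label{eig}
\lambda_\pm=\tfrac12\Big(p-1\pm\sqrt{1-p^2}\Big).
\end{equation}

For $p>1$, every eigenvalue of $\mathsf M_0$ has real part at least $(p-1)/2>0$. Fix $0<\gamma_0<(p-1)/2$. Put $\mathsf K$ in real normal form, and rescale the three blocks by constants so that the asterisks become small. This gives a constant inner product in which
\begin{equation}\label{pos}
\langle V,\mathsf MV\rangle\ge\gamma_0|V|^2\qquad\text{for large }r .
\end{equation}

Decrease $\gamma$ if necessary, so that $\gamma<\min(\epsilon,\gamma_0)$. Let $V_0(u,x)$ solve the ordinary differential equation
\[
-2\mathsf M_0\,\partial_uV_0+\mathsf C_0V_0=F_0,
\]
where the subscript denotes the leading term, and let its initial value be the limit of $V$ on the cone $u=u_0$. This is possible because $\mathsf M_0$ is invertible. Then $L(V-V_0)=O(r^{-\gamma})$ everywhere, and $V-V_0=O(r^{-\gamma})$ on the initial cone. The estimate proved in the Appendix gives $V-V_0=O(r^{-\gamma'})$ for every $\gamma'<\gamma$. Thus $(\xi,\varphi)$ is asymptotic to $\tau$ in the whole region.\footnote{It follows that $S_{\mu\nu}[\xi]=O(1/r)$ in the frame $(\partial_u,\partial_r,e_A)$, so $\xi$ stays asymptotically Killing. Behavior of this kind was anticipated for the AKE in \cite{FGW}, without a full proof.}

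\subsection{The charge}

When the divergence is added to Eq.~(\ref{Q}), the terms containing $\partial_u$ cancel. For any vector with $v^u,v^r=O(1)$ and $v^A=O(r^{-1})$, what remains is
\begin{equation}\label{linkasym}
\Lambda[v]=\frac1{8\pi}\oint\Big\{\partial_r(Wv^u)+\frac2r\,\partial_r(rv^r)+v_A\partial_rU^A-U^A\partial_Av^u\Big\}r^2d\Omega+O(r^{-1}).
\end{equation}
Take $v=\xi-\tau$. By Eq.~(\ref{asym}), every term in braces except the second is $O(r^{-3})$. The second is $O(r^{-2-\gamma'})$, since the leading term of $rv^r$ does not depend on $r$. Hence $\Lambda[\xi-\tau]=O(r^{-\gamma'})$. As $\nabla\cdot\xi=0$, one has $Q[\xi]=\Lambda[\xi]$, and Eq.~(\ref{main1}) follows. This last step is the observation of Geroch and Winicour \cite{GW}, under the weaker regularity available here.

Now take $v=\tau$ with $y^A=0$, and let $U_0^A=-\frac12D_BC^{AB}$. After multiplication by $r^2$, the first term in braces tends to $2m\alpha$. The second contributes nothing in the limit, because $\oint r\tau^r\,d\Omega=\frac12\oint r^2U^A\partial_A\alpha\,d\Omega=O_\delta(1)$. Since $\tau_A=-r\,\partial_A\alpha+O(1)$, the last two terms tend to $2U_0^A\partial_A\alpha$ and $-U_0^A\partial_A\alpha$. Therefore
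\begin{equation}
Q_\infty(u)=\frac1{4\pi}\oint\Big(m\,\alpha+\frac14C^{AB}D_AD_B\alpha\Big)d\Omega .
\end{equation}
For a translation $D_AD_B\alpha$ is proportional to $q_{AB}$, whereas $C_{AB}$ is trace free. So $Q_\infty=M_B$, and Eq.~(\ref{loss}) completes the proof of Eq.~(\ref{main2}).

\section{Choice of initial data and of the weight}\label{sec:data}

The hypothesis on the first cone is most easily met when the spacetime is Kerr outside a compact subset of a Cauchy surface. Such vacuum data approximate general asymptotically flat data \cite{CS}, and there are nontrivial examples with a smooth null infinity \cite{CD}. Give $\xi$ the data of the stationary Killing vector outside a compact set, with $\varphi=0$ there, and choose the free data arbitrarily inside. By uniqueness, $\xi$ equals that Killing vector at large $r$ on sufficiently early cones. In adapted Bondi coordinates it is $\partial_u$, so Eq.~(\ref{asym}) holds trivially. A single globally conserved current then has the ADM mass as its charge at spatial infinity, and the Bondi mass as its charge on every later cut covered by Eq.~(\ref{falloff}).

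Early stationarity is not needed, however: suitable hyperboloidal data exist for every generator $\tau$. At large $r$ the functions $u$, $u-1/r$ and $u+\ln r$ are nondecreasing along future-directed causal curves, and the surfaces $\Sigma_a=\{u=a+1/r\}$ are spacelike. For $a\in(u_0,u_1)$ and small $b>0$, the future domain of dependence of the part $r>1/(2b)$ of $\Sigma_a$ is therefore
\[
\{a+1/r\le u<a+2b\}.
\]
Let $\theta=\theta_1(u)\theta_2(r)$, where $\theta_1$ rises from $0$ to $1$ on $[a+b/3,a+2b/3]$ and $\theta_2$ does so on $[4/b,5/b]$. Then $\theta$ vanishes near $\Sigma_a$. With $\zeta$ as in Sec.~\ref{sec:main} (for any initial value of $c^A$), set
\[
E'_\nu=E_\nu[\eta,\varphi]+\theta E_\nu[\zeta,0],\qquad\psi'=\psi[\eta]+\theta\psi[\zeta].
\]

Solve, with zero data on $\Sigma_a$, the reduced system formed from $(E'_\nu,\psi')$ as in Eq.~(\ref{Pdef}). The function $\psi'$ obeys Eq.~(\ref{psi}) and vanishes near $\Sigma_a$, so $\psi'=0$ and $E'_\nu=0$. The solution vanishes for $u\le a+b/3$, and its source is again $O_\epsilon(1)$. The argument of Sec.~\ref{sec:main} then gives $V=O_\gamma(1)$ for $a+b/4\le u\le a+3b/2$. Where $\theta=1$, the pair $(\zeta+\eta,\varphi)$ thus solves the weighted AKE and is asymptotic to $\tau$.

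Take the data of this pair on the far part of $\Sigma_{a+b}$, and continue the free data arbitrarily over any spacelike acausal extension of that surface. The resulting solution agrees with $(\zeta+\eta,\varphi)$ at large $r$ on the cones just after $u=a+b$. The main result applies to it from then on.

It remains to show that the condition $p>1$ is sharp. Take $0<p\le1$ and $w=r^p$ in Minkowski spacetime. Consider spherically symmetric fields that vanish for $u\le0$, with $\xi^u$ determined from $\xi^r$ by integrating $\psi=0$ in $u$. In the usual coordinates $(t,r)$, the equations $P_r=0$ and $P=0$ for $\Psi=(r\xi^r,r^2\varphi)$ are
\begin{equation}\label{flat}
\Big(\partial_r^2-\partial_t^2+\frac2r\,\mathsf K\,\partial_r+\frac{\mathsf K'}{r^2}\Big)\Psi=0,\qquad
\mathsf K'=\begin{pmatrix}-2(p+1)&4-2p\\-p(p+3)&2+p-p^2\end{pmatrix}.
\end{equation}
By Eq.~(\ref{Pdef}) they imply $E_r=0$ and $\partial_tE_t=0$, and hence the full weighted AKE.

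Let $f_0(u)$ be any smooth function vanishing for $u\le0$, let $f_{j+1}=\int_0^uf_j\,du$, and let $z$ be a constant vector. The series
\begin{equation}
\Psi=\sum_{j\ge0}f_j(u)\,\mathsf A_j\,r^{-\mathsf K-j}z,\qquad \mathsf A_0=\mathbf 1,
\end{equation}
solves Eq.~(\ref{flat}) provided that
\[
2\big([\mathsf K,\mathsf A_j]-j\mathsf A_j\big)=\mathsf A_{j-1}(\mathsf K+j-1)(\mathsf K+j)-2\mathsf K\mathsf A_{j-1}(\mathsf K+j-1)+\mathsf K'\mathsf A_{j-1}.
\]
This recursion is solvable because $|\lambda_+-\lambda_-|<1$, and it gives $|\mathsf A_j|\le\kappa^jj!$ for some constant $\kappa$. On $0\le u\le u_1$ one has $|f_j|\le\sup|f_0|\,u_1^j/j!$, so the series converges with all its derivatives for $r>\kappa u_1$.

The charge is $Q=r\partial_r(r\xi^r)+\frac12r^2\partial_r\xi^u$, with the derivatives taken at fixed $u$. Its leading term is the first component of $-f_0(u)\,\mathsf K\,r^{-\mathsf K}z$. For $p<1$ one has $\lambda_-<0$, and with $z$ the corresponding eigenvector the charge diverges. For $p=1$ one has $\mathsf K^2=0$, and $z=(0,1)$ gives $Q_\infty(u)=f_0(u)$. These solutions vanish on the first cone and the spacetime is flat, so Eq.~(\ref{main1}) fails in both cases. They also show that the divergence-free condition alone does not ensure the correct charge.

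\section{Outlook}

I have shown that the factor of two in Feng's Vaidya example is an instance of a general law [Eq.~(\ref{two})], which also excludes gravitational radiation. For the weighted AKE (\ref{WAKE}), the Komar current (\ref{Jw}) obeys the Bondi balance law (\ref{main2}) instead. By Eq.~(\ref{main1}), the same equation yields the linkages for supertranslations, rotations and boosts whenever these exist.

Several questions remain. At finite distance the current depends on the weight and on the free data, and I do not claim that it defines a unique or positive energy density. The estimates hold on every finite interval of retarded time, but their constants may grow with its length, so the late-time stability problem raised in \cite{FGW,CF} is not settled here. I have also treated spatial infinity only when the spacetime is stationary near it, and it would be useful to remove that restriction.

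\appendix*
\section{A Decay Estimate at Null Infinity}

Here I prove the estimate used in Sec.~\ref{sec:main}. Energy estimates based on the vector fields $\partial_u$, $r\partial_r$ and $r^{-1/2}\partial_A$ are due to Hintz and Vasy \cite{HV,Hintz}; the version below is adapted to data on a null cone.

\emph{Let $L$ have the form (\ref{L}), with $O(1)$ coefficient matrices satisfying Eq.~(\ref{pos}), and let $0<\gamma'<\gamma<\gamma_0$. If $V$ is smooth, $LV=F=O(r^{-\gamma})$, and $V=O(r^{-\gamma})$ on the cone $u=u_0$, then $V=O(r^{-\gamma'})$ for $u_0\le u\le u_1$.}

Multiplying $V$ by a cutoff in $r$ changes $F$ only on a compact set. I may therefore assume that $V$ vanishes near $r=r_0$, and is supported where Eq.~(\ref{pos}) holds and $W<2r$. Define
\[
\begin{gathered}
Y=NV,\qquad Z=\partial_sV,\qquad\Pi_A=r^{-1/2}D_AV,\\
\mathfrak e_1=|Z|^2+\tfrac12|\Pi|^2+|V|^2,\qquad \mathfrak e_2=|Y|^2+\tfrac12|\Pi|^2,
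\end{gathered}
\]
where the index of $\Pi_A$ is raised with $G^{AB}$. Note that $N=\partial_u+U^AD_A-(W/2r)\partial_s$. Up to terms bounded by a multiple of $\sqrt{\mathfrak e_1}+|F|$, the equation and the commutation relations give
\[
NZ\simeq\partial_sY\simeq\tfrac12r^{-1/2}D_A\Pi^A-\mathsf MY,\qquad
N\Pi_A\simeq r^{-1/2}D_AY,\qquad\partial_s\Pi_A\simeq r^{-1/2}D_AZ .
\]
Consequently, for some constant $\kappa$,
\begin{equation}\label{energy}
N\mathfrak e_1+\partial_s\mathfrak e_2-D_A\big(r^{-1/2}\langle\Pi^A,Y+Z\rangle\big)
\le-2\gamma_0|Y|^2+\kappa\big(\sqrt{\mathfrak e_1}+|F|\big)\big(\sqrt{\mathfrak e_1}+|Y|\big).
\end{equation}

Multiply this by $r^{2\gamma'}e^{-\lambda u}$, and integrate by parts with the measure $du\,ds\,d\Omega$ over the compact region $s+u\le s_*$. The field $N$ has bounded divergence in this measure. The flux through $u=u_1$ is nonnegative. So is the flux through $s+u=s_*$, which is proportional to $(1-W/2r)\mathfrak e_1+\mathfrak e_2$. No prior bound on the growth of $V$ is therefore needed.

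Differentiating the factor $r^{2\gamma'}e^{-\lambda u}$ adds $(O(1)-\lambda)\mathfrak e_1+2\gamma'\mathfrak e_2$ to the right side of Eq.~(\ref{energy}). Since $\gamma'<\gamma_0$, the coefficient of $|Y|^2$ stays negative. For large $\lambda$ the Cauchy--Schwarz inequality absorbs all other terms, apart from a multiple of $|F|^2$. Letting $s_*\to\infty$, I obtain
\begin{equation}\label{L2}
\int r^{2\gamma'}(\mathfrak e_1+\mathfrak e_2)\,du\,ds\,d\Omega\lesssim
\int_{u=u_0}r^{2\gamma'}\mathfrak e_1\,ds\,d\Omega+\int r^{2\gamma'}|F|^2\,du\,ds\,d\Omega .
\end{equation}
The right side is finite, because $\mathfrak e_1$ contains only derivatives tangent to the cone.

For higher derivatives, let $\Gamma$ run over $\partial_u$, $\partial_s$ and the covariant derivatives along the three rotations of the sphere. Each second-order term of $[L,\Gamma]V$ is an $O(1)$ multiple of $\partial_s\Gamma'V$ or of $r^{-1/2}D_A\Gamma'V$. Each remaining term, including $(\Gamma\mathsf M)NV$, is a sum of $O(1)$ multiples of $V$ and the $\Gamma'V$. The column $(V,\Gamma V)$ thus satisfies a system of the same form, with $\mathsf M$ repeated along the diagonal.

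This column also satisfies the hypothesis on the first cone. Only $\partial_uV$ needs checking, and on that cone Eq.~(\ref{L}) reads
\[
(\partial_s+\mathsf M)\,\partial_uV=O(r^{-\gamma}).
\]
Equation (\ref{pos}) and $\gamma<\gamma_0$ give $|\partial_uV|\lesssim r^{-\gamma}$. Differentiating along the cone gives the same bound for each tangential derivative in turn.

By induction, $r^{\gamma'}\Gamma_1\cdots\Gamma_jV$ is square integrable for every $j$. The Sobolev inequality on the sets $[u_0,u_1]\times[s,s+1]\times S^2$, whose constant is independent of $s$, now gives $V=O(r^{-\gamma'})$.

\end{document}
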